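\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Main Theorem B}
\newtheorem*{CorC}{Corollary C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{CorE}{Corollary E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Relative Quasiconvexity from Actions on Trees and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a relatively hyperbolic group $G$ act on a tree. We prove that a subgroup acting cocompactly on a subtree is relatively quasiconvex as soon as its vertex stabilizers there are relatively quasiconvex in $G$. Nothing is assumed about the edge stabilizers of $G$. This removes the malnormality and totality hypotheses from a criterion of Bigdely and Wise, and proves their conjecture. The tree can be replaced by any connected graph, and the subtree by a subexponentially distorted subgraph. We give applications to actions on CAT(0) cube complexes and to local relative quasiconvexity.
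\end{abstract}

\maketitle

This paper concerns the problem of recognizing a relatively quasiconvex subgroup of a relatively hyperbolic group $G$ from its stabilizers in an action of $G$. The main point is that a subgroup generated by finitely many relatively quasiconvex subgroups can fail to be relatively quasiconvex only if it is exponentially distorted relative to them. An action of $G$ on a tree rules out this distortion, whatever the edge groups may be.

Dahmani used splittings to show that finitely generated subgroups of limit groups are relatively quasiconvex \cite{Dah03}. Bigdely and Wise then gave a general criterion. When $G$ is finitely generated and splits as a finite graph of groups whose edge groups are relatively quasiconvex, almost malnormal and total, every tamely generated subgroup is relatively quasiconvex \cite[Thm~C]{BW}. (A subgroup is \emph{total} if it contains each maximal parabolic subgroup that it meets in an infinite set.) They conjectured that malnormality and totality are unnecessary when the edge groups and the vertex stabilizers of the subgroup are finitely generated \cite[Conj~4.18]{BW}, and they verified this for separable total edge groups. Tomar later obtained a criterion of the same kind in the setting of his combination theorem, whose hypotheses include relative acylindricity and a condition on the limit sets of the edge groups \cite[\S6]{Tom}.

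There are also criteria for actions on other spaces. Sardar and Tomar treat subcomplexes of groups with quasi-isometrically embedded development, when $G$ is hyperbolic and the local groups are quasiconvex \cite[Thm~3]{ST}. Einstein, Groves and Ng treat generalized fine actions, in which the infinite stabilizers are parabolic \cite{EGN}.

Our results rest on the following dichotomy, proven as Theorem~\ref{thm:gap}. A \emph{length function} on $G$ is a symmetric subadditive map $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$.

\begin{ThmA}[Gap for Relative Distortion]
Let $G$ be hyperbolic relative to $\PP$, and let $\ell$ be a length function on $G$. There exists $c>1$ with the following property. Let $H$ be generated by $\Sigma=S\cup H_1\cup\dots\cup H_k$, where $S$ is finite and each $H_i$ is a relatively quasiconvex subgroup of $G$. Then either $H$ is relatively quasiconvex, or
$$\sup\{\,|h|_\Sigma \,:\, h\in H,\ \ell(h)\le r\,\}\ \ge\ c^{\,r}\quad\text{for all sufficiently large } r.$$
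\end{ThmA}

For $G$ hyperbolic, $k=0$ and $\ell$ a word length, this is the familiar fact that subexponentially distorted subgroups are quasiconvex (see \cite[Prop~2.6]{Kap}). In the relative setting, Hruska proved that undistorted subgroups are relatively quasiconvex \cite[Thm~1.5]{Hru}. Gerasimov and Potyagailo studied nonlinear distortion bounds using the Floyd metric \cite{GP}, and Matsuda, Oguni and Yamagata studied subgroups that are undistorted relative to their parabolic subgroups \cite{MOY}. What matters here is that the $H_i$ are arbitrary relatively quasiconvex subgroups, and that $\ell$ may come from any action.

A connected subgraph $Y$ of a connected graph $X$ is \emph{subexponentially distorted} if $d_Y\le f(d_X)$ on the vertices of $Y$, for some nondecreasing $f\ge1$ with $\liminf_{r\to\infty}\frac1r\log f(r)=0$. The following combines Theorems~\ref{thm:criterion} and~\ref{thm:converse}.

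\begin{ThmB}[Quasiconvexity Criterion for Actions on Graphs]
Let $G$ be hyperbolic relative to $\PP$, let $G$ act on a connected graph $X$, and let $H\le G$.
\begin{enumerate}
\item Suppose $H$ acts cocompactly on a subexponentially distorted connected subgraph $Y$, and $H_y$ is relatively quasiconvex in $G$ for each vertex $y$ of $Y$. Then $H$ is relatively quasiconvex in $G$.
\item Conversely, suppose $G$ acts cocompactly on $X$ with relatively quasiconvex vertex stabilizers, and each $P\in\PP$ fixes a vertex. If $H$ is relatively quasiconvex, then such a subgraph $Y$ exists and can be chosen to be quasi-isometrically embedded.
\end{enumerate}
\end{ThmB}

In part~(1) the graph $X$ need not be hyperbolic, the action of $G$ need not be cocompact or acylindrical, and there is no condition on the stabilizers in $G$ or on how the parabolic subgroups act. Since subtrees are convex, we obtain the following (Theorems~\ref{thm:tree} and~\ref{thm:tame}). Tame generation is recalled in Definition~\ref{defn:tame}.

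\begin{CorC}
Let $G$ be hyperbolic relative to $\PP$ and split as a graph of groups with Bass-Serre tree $T$. A subgroup $H$ is relatively quasiconvex in each of the following cases:
\begin{enumerate}
\item $H$ acts cocompactly on a subtree of $T$, with vertex stabilizers that are relatively quasiconvex in $G$;
\item the edge groups are relatively quasiconvex, $H$ is tamely generated, and at least one of $G$ and $H$ is finitely generated.
\end{enumerate}
\end{CorC}

Case~(2) contains both Theorem~C and Conjecture~4.18 of \cite{BW}. Case~(1) goes beyond the conjecture, since it makes no assumption on the edge groups. Cocompactness cannot be weakened to finite generation relative to parabolic subgroups, even when $G$ is free (Example~\ref{ex:ray}).

Groves and Manning proved that, for a cocompact action of a hyperbolic group on a CAT(0) cube complex, the hyperplane stabilizers are quasiconvex exactly when the vertex stabilizers are \cite[Thm~A]{GM}. They also proved one direction for strongly quasiconvex subgroups of finitely generated groups. For relatively geometric actions, the relative quasiconvexity of hyperplane stabilizers is shown in \cite{EGN}. Theorem~\ref{thm:cube} gives the equivalence for all cocompact actions of finitely generated relatively hyperbolic groups:

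\begin{ThmD}
Let $G$ be finitely generated and hyperbolic relative to $\PP$, and let $G$ act cocompactly on a CAT(0) cube complex. All hyperplane stabilizers are relatively quasiconvex if and only if all vertex stabilizers are.
\end{ThmD}

Finally, call $G$ \emph{locally relatively quasiconvex} if all of its finitely generated subgroups are relatively quasiconvex, and call a group \emph{Noetherian} if all of its subgroups are finitely generated. The next statement is part of Theorem~\ref{thm:lqc}. It was proven in \cite[Cor~4.15]{BW} for almost malnormal total edge groups.

\begin{CorE}
Let $G$ be finitely generated and hyperbolic relative to $\PP$, and split as a finite graph of groups with Noetherian edge groups. Then $G$ is locally relatively quasiconvex if and only if its vertex groups are.
\end{CorE}

{\bf The method:}
The proof in \cite{BW} assembles a fine hyperbolic graph for $G$ from graphs for the vertex groups. This requires making the edge groups parabolic, which is where malnormality and totality are used. We instead keep one fine hyperbolic graph $K$ for $G$ and measure the distance between its edges by chains of short circuits. Balls for this distance are finite, and geodesic triangles are thin.

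Write $h\in H$ as a shortest product of $n$ elements of $\Sigma$. This gives a chain of $n$ geodesics in $K$, each using edges from a fixed finite set of $H$-orbits. Thinness places each edge $e$ of the geodesic joining the ends of the chain within about $\log_2 n$ of the chain. An induction lets us replace $n$ by the length of the portion of the chain that passes near $e$. That length is controlled by the distortion, and a subexponential bound closes the induction.

\section{Geodesics in Fine Hyperbolic Graphs}\label{sec:fine}

We use the definitions of Bowditch \cite{Bow} and of Mart\'inez-Pedroza and Wise \cite{MPW}, as does \cite{BW}. For countable groups they agree with the other standard definitions \cite{Hru,MPW}.

\begin{defn}[Relative Hyperbolicity and Quasiconvexity]\label{defn:rh}
A graph is \emph{fine} if, for every $n$, each edge belongs to only finitely many circuits (embedded cycles) of length $n$. Let $\PP$ be a finite collection of subgroups of $G$. A \emph{$(G;\PP)$-graph} is a connected fine hyperbolic graph with a cocompact $G$-action in which edge stabilizers are finite, each $P\in\PP$ is a vertex stabilizer, and each infinite vertex stabilizer is conjugate to exactly one $P\in\PP$. When one exists, $G$ is \emph{hyperbolic relative to $\PP$}. A subgroup is \emph{parabolic} if it is conjugate into a member of $\PP$.

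A subgroup $H$ is \emph{relatively quasiconvex} if it acts cocompactly on a nonempty connected quasi-isometrically embedded subgraph $L$ of a $(G;\PP)$-graph. This does not depend on the choice of $(G;\PP)$-graph \cite{MPW}.
\end{defn}

Finite and parabolic subgroups are relatively quasiconvex. In the situation of the definition, $L$ is fine and hyperbolic, so $H$ is hyperbolic relative to representatives of its infinite vertex stabilizers in $L$. This is the \emph{induced structure} on $H$. We will often use the following fact.

\begin{lem}[{\cite[Lem~2.3]{BW}}]\label{lem:trans}
Let $A$ be relatively quasiconvex in $G$ and carry its induced structure. A subgroup of $A$ is relatively quasiconvex in $A$ if and only if it is relatively quasiconvex in $G$.
\end{lem}

From now on $K$ is a $(G;\PP)$-graph with path metric $d$. Fix an integer $\delta\ge1$ such that each vertex on a side of a geodesic triangle is within $\delta$ of a vertex on one of the other sides. A subset of a $G$-set is \emph{$H$-finite} if it lies in finitely many $H$-orbits.

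\begin{defn}[Circuit Distance]
Two edges of $K$ are \emph{neighbors} if they are equal or lie on a common circuit of length at most $60\delta$. Let $\rho(e,e')$ be the least $r$ for which there is a sequence $e=e_0,\dots,e_r=e'$ of successive neighbors, or $\infty$ if there is none. For sets of edges, $\rho(E,E')$ denotes the infimal distance and $N_r(E)$ the closed $r$-neighborhood for $\rho$.

For vertices $x,y$, let $I(x,y)$ be the set of edges that lie on some geodesic from $x$ to $y$. For a set $V$ of vertices, let $I(V)=\bigcup_{x,y\in V}I(x,y)$.
\end{defn}

The distance $\rho$ is $G$-invariant and has the following properties. The first holds by fineness, and the second follows because edge stabilizers are finite.
\begin{enumerate}
\item[(F1)] If $E$ is finite then so is $N_r(E)$. Hence if $E$ is $H$-finite then so is $N_r(E)$.
\item[(F2)] If $E$ is finite then $\{g\in G:\rho(E,gE)\le r\}$ is finite.
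\item[(F3)] If $\rho(e,e')\le r$ then each endpoint of $e$ is within $30\delta r+1$ of each endpoint of $e'$.
\end{enumerate}

The next lemma is a form of Dahmani's conical thinness \cite{DahThesis}, and corresponds to \cite[Thm~3.26]{Osin} in relative Cayley graphs. We prove the version that we need.

\begin{lem}[Thin Triangles]\label{lem:thin}
Let $\alpha,\beta,\gamma$ be geodesics joining $x$ to $y$, $x$ to $z$, and $z$ to $y$. Each edge of $\alpha$ is a neighbor of an edge of $\beta\cup\gamma$. In particular $I(x,y)$ is finite, and
$$I(x,y)\subset N_1\big(I(x,z)\cup I(z,y)\big).$$
\end{lem}

\begin{proof}
Let $e$ be an edge of $\alpha$ not in $\beta\cup\gamma$, with endpoints $u,v$, where $u$ is closer to $x$. By a \emph{bridge} we mean a path of length at most $\delta$ whose vertices are all at distance more than $3\delta$ from $u$.

If $d(x,u)\le5\delta$, let $p=p'=x$. Otherwise let $p$ be the vertex of $\alpha$ at distance $5\delta$ before $u$, and join $p$ by a bridge to a vertex $p'$ of $\beta\cup\gamma$. Define $q,q'$ in the same way using $v$ and $y$. Then $d(p',u)\le6\delta$ and $d(p',q')\le13\delta$.

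We claim that $p'$ and $q'$ are joined by a path of length at most $45\delta$ made of edges of $\beta\cup\gamma$ and at most one bridge. This is clear if they lie on the same side. Otherwise, consider the subsegments $[p',z]$ and $[q',z]$ of the two sides. If $d(p',z)\le15\delta$, their union has length at most $43\delta$. If not, let $w\in[p',z]$ satisfy $d(p',w)=15\delta$. Since $w$ is at distance at least $2\delta$ from any geodesic $[p',q']$, it is within $\delta$ of a vertex $w'\in[q',z]$. A geodesic $[w,w']$ stays at distance at least $8\delta$ from $u$, so it is a bridge. As $d(w',q')\le29\delta$, the path through $p',w,w',q'$ proves the claim.

We thus have a path from $u$ to $v$ through $p,p',q',q$ of length at most $57\delta$. It avoids $e$, and is made of edges of $\alpha\cup\beta\cup\gamma$ and at most three bridges. It contains an embedded path $\sigma$ from $u$ to $v$, and $\sigma\cup e$ is a circuit of length at most $60\delta$.

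Suppose $\sigma$ has no edge in $\beta\cup\gamma$. Some subpath of $\sigma$ runs from a vertex $a$ of $\alpha$ before $e$ to a vertex $b$ of $\alpha$ after $e$, and has no interior vertex on $\alpha$. This subpath has no edge in $\alpha$, so all its edges lie in bridges, and its length is at most $3\delta$. Since $\alpha$ is a geodesic, $d(a,u)\le d(a,b)\le3\delta$. This is impossible because $a$ lies on a bridge.

Finiteness of $I(x,y)$ follows from (F1) by taking $z=y$ and fixing $\beta$.
\end{proof}

Repeated bisection shows that, for vertices $x_0,\dots,x_n$ with $n\ge1$,
\begin{equation}\label{eq:log}
I(x_0,x_n)\ \subset\ N_{\lceil\log_2 n\rceil}\Big(\bigcup_{i=1}^n I(x_{i-1},x_i)\Big).
\end{equation}
An estimate of this kind underlies the usual proof of the stability of quasigeodesics \cite[III.H.1]{BH}. The following lemma removes the dependence on $n$. Its hypothesis involves a single scale, and places no bound on the distances $d(x_{i-1},x_i)$.

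\begin{lem}[Chains]\label{lem:chain}
Let $x_0,\dots,x_n$ be vertices of $K$, let $E_i=I(x_{i-1},x_i)$, and let $R\ge2$ be an integer. Suppose that
$$\rho(E_i,E_j)\le 2R+4\quad\Longrightarrow\quad |i-j|<2^{R-2}.$$
Then $I(x_0,x_n)\subset N_R(E_1\cup\dots\cup E_n)$.
\end{lem}

\begin{proof}
The hypothesis passes to consecutive subsequences, so we can use induction on $n$. The cases $n\le1$ are trivial. Let $n\ge2$ and $e\in I(x_0,x_n)$, and set
$$J=\{\,i : e\in N_{R+2}(E_i)\,\}.$$
By Lemma~\ref{lem:thin}, $e$ is within $1$ of $I(x_0,x_1)\cup I(x_1,x_n)$, so $J$ is nonempty by induction. Let $a=\min J$ and $b=\max J$. Then $\rho(E_a,E_b)\le2R+4$, and so $b-a+1\le2^{R-2}$.

Two applications of Lemma~\ref{lem:thin} give
$$e\in N_2\big(I(x_0,x_{a-1})\cup I(x_{a-1},x_b)\cup I(x_b,x_n)\big).$$
If $e$ were within $2$ of the first set, then by induction it would be within $R+2$ of some $E_i$ with $i<a$, contrary to the choice of $a$. The third set is excluded in the same way by the choice of $b$. Thus $e\in N_2(I(x_{a-1},x_b))$. By \eqref{eq:log}, $e$ is within $2+(R-2)=R$ of $E_a\cup\dots\cup E_b$.
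\end{proof}

We record two consequences. The first is essentially contained in \cite{MPW}, and the second is due to Hruska \cite{Hru} for countable groups.

\begin{lem}\label{lem:char}
For $H\le G$ and a vertex $o$ of $K$, the following are equivalent:
\begin{enumerate}
\item $H$ is relatively quasiconvex;
\item $I(V)$ is $H$-finite for every $H$-finite set $V$ of vertices;
\item $I(Ho)$ is $H$-finite.
\end{enumerate}
\end{lem}

\begin{proof}
$(1\Rightarrow2)$: Let $L$ be as in Definition~\ref{defn:rh}. After adding the $H$-translates of finitely many paths, we can assume $V\subset L$. The enlarged graph is still quasi-isometrically embedded, since its vertices are joined to the original one by paths of bounded length. So $d_L\le\kappa d+\kappa$ for some $\kappa$. Let $x_0,\dots,x_n$ be the vertices of a geodesic of $L$ joining two vertices of $V$. Each edge of $E_i=I(x_{i-1},x_i)$ is a neighbor of an edge of $L$. If $\rho(E_i,E_j)\le2R+4$, then (F3) gives
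$$|i-j|=d_L(x_i,x_j)\le\kappa\big(30\delta(2R+4)+2\big).$$
This is less than $2^{R-2}$ for some $R$ depending only on $\kappa$ and $\delta$. By Lemma~\ref{lem:chain}, $I(V)$ lies in the $(R+1)$-neighborhood of the edge set of $L$, which is $H$-finite by (F1).

$(2\Rightarrow3)$ is immediate.

$(3\Rightarrow1)$: The subgraph $L=Ho\cup I(Ho)$ is connected and $H$-cocompact. The metrics $d_L$ and $d$ agree on $Ho$, and every vertex of $L$ is at bounded $d_L$-distance from $Ho$.
\end{proof}

\begin{lem}\label{lem:inter}
If $A$ and $A'$ are relatively quasiconvex, then so is $A\cap A'$.
\end{lem}

\begin{proof}
The set $I((A\cap A')o)\subset I(Ao)\cap I(A'o)$ is covered by finitely many sets of the form $Ae\cap A'e$. If $a\in A$ and $ae\in A'e$, then $a\in A\cap A's$ for some $s$ in the finite group $G_e$. Each $A\cap A's$ is empty or a right coset of $A\cap A'$. So $Ae\cap A'e$ is $(A\cap A')$-finite, and Lemma~\ref{lem:char} applies.
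\end{proof}

\section{Relative Distortion}\label{sec:distortion}

\begin{defn}[Relative Distortion]
Let $\ell$ be a length function on $G$, and let $\Sigma$ generate $H\le G$. Write $|h|_\Sigma$ for the least number of elements of $\Sigma^{\pm1}$ with product $h$. The \emph{distortion of $H$ relative to $\Sigma$} is the nondecreasing function
$$\Delta(r)=\sup\{\,|h|_\Sigma : h\in H,\ \ell(h)\le r\,\}\in[0,\infty].$$
\end{defn}

\begin{thm}[Gap for Relative Distortion]\label{thm:gap}
Let $G$ be hyperbolic relative to $\PP$, with length function $\ell$. There exists $c>1$ such that the following holds. Let $H$ be generated by $\Sigma=S\cup H_1\cup\dots\cup H_k$, with $S$ finite and each $H_i$ relatively quasiconvex in $G$. If $H$ is not relatively quasiconvex, then $\Delta(r)\ge c^r$ for all sufficiently large $r$.
\end{thm}

\begin{proof}
\emph{Step 1: Comparing $\ell$ with $\rho$.} Let $B_0$ be a finite set of edges of $K$ meeting every $G$-orbit of edges. By (F2), the set $\Omega=\{g:\rho(B_0,gB_0)\le1\}$ is finite. Let $\lambda\ge1$ bound $\ell$ on $\Omega$, and put $c=2^{1/(3\lambda)}$. For $b,b'\in B_0$ and an integer $r\ge1$ we have
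\begin{equation}\label{eq:lip}
\rho(gb,g'b')\le r\quad\Longrightarrow\quad \ell(g^{-1}g')\le\lambda r.
\end{equation}
Indeed, join the two edges by successive neighbors $g_0b_0,\dots,g_rb_r$ with $b_t\in B_0$, $g_0=g$ and $g_r=g'$. Then each $g_{t-1}^{-1}g_t$ lies in $\Omega$.

\emph{Step 2: The chain of an element.} Fix a vertex $o$ of $K$. By Lemmas~\ref{lem:thin} and~\ref{lem:char}, there is a finite set $B$ of edges such that $I(o,so)\subset B$ for $s\in S^{\pm1}$, and $I(H_mo)\subset H_mB$ for $1\le m\le k$. Choose a finite set $F\subset G$ with $B\subset FB_0$, and let $\mu$ bound $\ell$ on $F$.

Let $h\in H$, and write $h=s_1\cdots s_n$ with $s_i\in\Sigma^{\pm1}$ and $n=|h|_\Sigma$. Put $h_i=s_1\cdots s_i$ and $E_i=I(h_{i-1}o,h_io)=h_{i-1}I(o,s_io)$. By the choice of $B$, every edge of $E_i$ lies in $aB$ for some $a\in H$ with $|h_{i-1}^{-1}a|_\Sigma\le1$. In particular $E_i\subset HB$.

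Suppose that $\rho(E_i,E_j)\le2R+4$. Then $\rho(aB,a'B)\le2R+4$ for some $a,a'\in H$ with $|h_{i-1}^{-1}a|_\Sigma\le1$ and $|h_{j-1}^{-1}a'|_\Sigma\le1$. By \eqref{eq:lip},
$$\ell(a^{-1}a')\ \le\ r_R:=\lambda(2R+4)+2\mu.$$
Since $s_1\cdots s_n$ is a shortest product,
$$|i-j|=|h_{i-1}^{-1}h_{j-1}|_\Sigma\le|a^{-1}a'|_\Sigma+2\le\Delta(r_R)+2.$$

\emph{Step 3: The dichotomy.} Suppose that $\Delta(r_R)+2<2^{R-2}$ for some integer $R\ge2$. Then Lemma~\ref{lem:chain} gives $I(o,ho)\subset N_R(HB)$ for every $h\in H$. Hence $I(Ho)\subset N_R(HB)$ is $H$-finite, and $H$ is relatively quasiconvex by Lemma~\ref{lem:char}.

Otherwise $\Delta(r_R)\ge2^{R-2}-2$ for every $R\ge2$. As $\Delta$ is nondecreasing and $r_{R+1}-r_R=2\lambda$, it follows that $\Delta(r)\ge c^r$ for all large $r$.
\end{proof}

Taking $k=0$ and $\ell$ a word length gives:

\begin{cor}\label{cor:subexp}
In a finitely generated relatively hyperbolic group, every finitely generated subgroup is either relatively quasiconvex or at least exponentially distorted.
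\end{cor}

\begin{rem}
The exponential bound is optimal. The fiber subgroup of a closed hyperbolic $3$-manifold that fibers over the circle is not quasiconvex, and its distortion is exactly exponential.
\end{rem}

\section{Relative Quasiconvexity in $G$-Graphs}\label{sec:graphs}

The following standard observation converts distances in a graph into word lengths.

\begin{lem}\label{lem:gen}
Let $H$ act cocompactly on a connected graph $Y$, and let $y_0,\dots,y_k$ represent the orbits of vertices. There is a finite set $S\subset H$ such that $\Sigma=S\cup H_{y_0}\cup\dots\cup H_{y_k}$ generates $H$, and $|h|_\Sigma\le3\,d_Y(y_0,hy_0)+1$ for all $h\in H$.
\end{lem}

\begin{proof}
Each orbit of oriented edges contains an edge from some $y_i$ to some $sy_j$. Let $S$ contain one such $s$ for each orbit. Consider a path of length $n\ge1$ from $y_0$ to $hy_0$, and write its vertices as $g_ty_{i_t}$ with $g_t\in H$, $g_0=1$ and $g_n=h$. Then $g_{t-1}^{-1}g_t\in H_{y_{i_{t-1}}}S\,H_{y_{i_t}}$, so $|h|_\Sigma\le3n$. If $hy_0=y_0$ then $|h|_\Sigma\le1$.
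\end{proof}

\begin{thm}[Quasiconvexity Criterion]\label{thm:criterion}
Let $G$ be hyperbolic relative to $\PP$ and act on a connected graph $X$. Let $H\le G$ act cocompactly on a nonempty subexponentially distorted connected subgraph $Y$. If $H_y$ is relatively quasiconvex in $G$ for each vertex $y$ of $Y$, then so is $H$.
\end{thm}

\begin{proof}
Take $\Sigma$ from Lemma~\ref{lem:gen}, and let $\ell(g)=d_X(y_0,gy_0)$. If $d_Y\le f(d_X)$, then $\Delta(r)\le3f(r)+1$. So for every $c>1$ there are arbitrarily large $r$ with $\Delta(r)<c^r$. Apply Theorem~\ref{thm:gap}.
\end{proof}

\begin{rem}
The theorem applies to any convex $H$-cocompact subcomplex of a CAT(0) cube complex on which $G$ acts. When $X$ is a fine graph for a larger peripheral structure on $G$, it recovers Yang's sufficient condition for passing from quasiconvexity relative to that structure to quasiconvexity relative to $\PP$ \cite{Yang}.
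\end{rem}

The converse is proven by projecting paths to an orbit of $H$. For hyperbolic spaces, compare \cite[Prop~2.11]{DM}.

\begin{thm}[Cocompact Cores]\label{thm:converse}
Let $G$ be hyperbolic relative to $\PP$ and act cocompactly on a connected graph $X$ with relatively quasiconvex vertex stabilizers. Suppose each $P\in\PP$ fixes a vertex of $X$. Then each relatively quasiconvex $H\le G$ acts cocompactly on a connected quasi-isometrically embedded subgraph $Y$ of $X$, with relatively quasiconvex vertex stabilizers.
\end{thm}

\begin{proof}
The assertion about stabilizers holds for any $Y$ by Lemma~\ref{lem:inter}.

\emph{Step 1: Choosing $Y$.} Let $x_0,\dots,x_k$ represent the $G$-orbits of vertices of $X$, let $A_i=G_{x_i}$, and let $\Sigma_G=S_G\cup\bigcup A_i$ be given by Lemma~\ref{lem:gen}. Let $L\subset K$ be a subgraph for $H$ as in Definition~\ref{defn:rh}. Let $o=w_0,\dots,w_m$ represent the $H$-orbits of vertices of $L$, and let $\Sigma_H=S_H\cup\bigcup H_{w_j}$ be given by Lemma~\ref{lem:gen}. Each infinite $H_{w_j}$ is parabolic, so it fixes a vertex of $X$.

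Choose a finite set $B$ of edges of $K$ with
$$I(Ho)\subset HB,\qquad I(A_io)\subset A_iB,\qquad I(o,so)\subset B\ \text{ for } s\in S_G^{\pm1}.$$
The set $F=\{f\in G:\rho(B,fB)\le2\}$ is finite by (F2). Let $Y_0$ be a finite connected subgraph of $X$ containing:
\begin{itemize}
\item $x_0$, and the vertices $fx_i$ for $f\in F$ and $0\le i\le k$;
\item $sx_0$, for each $s$ in $S_H$ or in one of the finite groups $H_{w_j}$;
\item a vertex fixed by $H_{w_j}$, for each infinite $H_{w_j}$.
\end{itemize}
Each element of $\Sigma_H$ carries $Y_0$ to a subgraph meeting $Y_0$. So $Y=HY_0$ is connected and $H$-cocompact.

The length function $\|h\|=d_Y(x_0,hx_0)$ on $H$ is bounded on the stabilizer of each vertex of $Y$. There is therefore a constant $\kappa$ such that:
\begin{enumerate}
\item[(a)] $\|h\|\le\kappa\, d(o,ho)+\kappa$ for all $h\in H$;
\item[(b)] $\|h\|\le\kappa$ for all $h\in H\cap FA_iF^{-1}$ and all $i$.
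\end{enumerate}
Here (a) holds because $\|\cdot\|$ is bounded on $\Sigma_H$ and $L$ is quasi-isometrically embedded. For (b), each $H\cap fA_if'^{-1}$ is empty or a right coset of $H_{fx_i}$.

\emph{Step 2: Projecting a generator.} For $g\in G$, choose $\pi(g)\in H$ so that $\pi(g)o$ is a point of $Ho$ closest to $go$, with $\pi(g)=g$ for $g\in H$. We claim that $\|\pi(g)^{-1}\pi(gs)\|$ is bounded by a constant $C$ independent of $g\in G$ and $s\in\Sigma_G^{\pm1}$.

Put $g'=gs$, $h=\pi(g)$ and $h'=\pi(g')$. Note that $I(go,g'o)\subset gA_iB$ for some $i$. Let $\sigma$ be an integer bounding the distance from $o$ to the endpoints of edges in $B$, and put $\tau=2(60\delta+1)+\sigma$. Let $\gamma$ be a geodesic from $ho$ to $h'o$. Each edge $e$ of $\gamma$ lies in $HB$, and by Lemma~\ref{lem:thin},
$$e\in N_2\big(I(ho,go)\cup I(go,g'o)\cup I(g'o,h'o)\big).$$
Suppose $e\in N_2(I(ho,go))$. By (F3), some vertex $w$ on a geodesic from $go$ to $ho$ is within $60\delta+1$ of both endpoints of $e$, and hence within $60\delta+1+\sigma$ of $Ho$. Since $ho$ is also a point of $Ho$ closest to $w$, both endpoints of $e$ are within $\tau$ of $ho$. In the same way, if $e\in N_2(I(g'o,h'o))$ then both endpoints of $e$ are within $\tau$ of $h'o$.

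If $\gamma$ has length at most $2\tau$, the claim follows from (a). Otherwise let $e$ and $e'$ be the $(\tau+1)$-st edges of $\gamma$ counted from $ho$ and from $h'o$. By the previous paragraph, both lie in $N_2(gA_iB)$. Choose $a,a'\in H$ with $e\in aB$ and $e'\in a'B$. Then $a^{-1}g\alpha\in F$ and $a'^{-1}g\alpha'\in F$ for some $\alpha,\alpha'\in A_i$, and so $a^{-1}a'\in H\cap FA_iF^{-1}$. Moreover $d(ho,ao)$ and $d(a'o,h'o)$ are at most $\tau+\sigma$. Now (a) and (b) bound the three factors of $h^{-1}h'=(h^{-1}a)(a^{-1}a')(a'^{-1}h')$, proving the claim.

\emph{Step 3.} Each $h\in H$ is a product of at most $3d_X(x_0,hx_0)+1$ elements of $\Sigma_G^{\pm1}$. Applying the claim to successive prefixes gives
$$d_Y(x_0,hx_0)\le C\big(3d_X(x_0,hx_0)+1\big).$$
As $Y$ is $H$-cocompact, it is quasi-isometrically embedded.
\end{proof}

Some condition on the parabolic subgroups is needed in Theorem~\ref{thm:converse}. The conclusion fails when $X$ is a locally finite Cayley graph of $G$ and $H$ is a distorted parabolic subgroup.

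\section{Hyperplane Stabilizers and Vertex Stabilizers}\label{sec:cubes}

We use standard facts about a CAT(0) cube complex \cite{Sag,HW}. Each hyperplane $W$ has two complementary halfspaces. The distance between two vertices in the $1$-skeleton is the number of hyperplanes separating them. The carrier of $W$ is a convex subcomplex isomorphic to $W\times[0,1]$. A tree is a CAT(0) cube complex whose hyperplane stabilizers are its edge stabilizers. For trees, versions of part~(1) below appear in \cite[Lem~4.9]{BW} and \cite[Prop~3.4]{GL}, and our proof adapts the idea of following a geodesic into and out of a halfspace.

\begin{thm}\label{thm:cube}
Let $G$ be hyperbolic relative to $\PP$ and act on a CAT(0) cube complex $X$.
\begin{enumerate}
\item If $G$ is finitely generated and the hyperplane stabilizers are relatively quasiconvex, then so are the vertex stabilizers.
\item If the action is cocompact and the vertex stabilizers are relatively quasiconvex, then so are the hyperplane stabilizers.
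\end{enumerate}
\end{thm}

\begin{proof}
{\bf (1)}: Each $P\in\PP$ is finitely generated \cite[Prop~2.29]{Osin}. Let $S$ be a finite symmetric generating set of $G$ that contains generators of each $P$. We take $K$ to be the coned-off Cayley graph, which is a $(G;\PP)$-graph \cite{Hru}. Its vertices are the elements $a\in G$ and the cosets $aP$, and $a$ is joined to each $as$ and to each $aP$.

Fix a vertex $v$ of $X$. Let $\mathcal W$ be the finite set of hyperplanes that separate $v$ from $sv$ for some $s\in S$. For any hyperplane $W$, let
$$C_W=\{a\in G: a^{-1}W\in\mathcal W\},\qquad V_W=C_W\cup\{aP: a\in C_W,\ P\in\PP\}.$$
The set $C_W$ is a union of at most $|\mathcal W|$ right cosets of $G_W$, so $V_W$ is a $G_W$-finite set of vertices of $K$. Let $Z_W$ be the set of elements of $G$ lying on a (possibly trivial) geodesic of $K$ with endpoints in $V_W$. By Lemma~\ref{lem:char}, $Z_W$ is $G_W$-finite. Hence
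$$\mathcal F=\{z^{-1}W: W\in\mathcal W,\ z\in Z_W\}$$
is a finite set of hyperplanes. We have $Z_{gW}=gZ_W$, and $Z_W$ is empty unless $W\in G\mathcal W$. So $z^{-1}W\in\mathcal F$ for every hyperplane $W$ and every $z\in Z_W$.

Let $\gamma$ be a geodesic of $K$ from $1$ to $g\in G_v$, and let $z\in G$ be a vertex of $\gamma$. Suppose $W$ separates $v$ from $zv$. On the part of $\gamma$ from $1$ to $z$ there are consecutive group elements $a,a'$ such that $W$ separates $av$ from $a'v$. If they are joined by an edge, then $a'=as$ and $a\in C_W$. Otherwise $\gamma$ passes between them through a vertex $aP$. Then $a$ and $a'$ are joined inside the coset $aP$ by steps in $S$, and one of these steps crosses $W$. So this coset meets $C_W$, and $aP\in V_W$. In both cases $\gamma$ meets $V_W$ at or before $z$. Since $gv=v$, the same argument shows that $\gamma$ meets $V_W$ at or after $z$. Thus $z\in Z_W$ and $z^{-1}W\in\mathcal F$.

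We have shown that every hyperplane separating $z^{-1}v$ from $v$ lies in $\mathcal F$. A vertex of $X$ is determined by the hyperplanes separating it from $v$. So, as $g$, $\gamma$ and $z$ vary, $z^{-1}v$ takes finitely many values, and $z$ lies in finitely many right cosets of $G_v$. Every edge of $K$ has an endpoint in $G$, and these vertices have finite valence. Therefore $I(G_v\cdot1)$ is $G_v$-finite, and Lemma~\ref{lem:char} applies.

{\bf (2)}: Let $W$ be a hyperplane, and let $Y$ be the $1$-skeleton of its carrier. Then $Y$ is convex in the $1$-skeleton of $X$. There are finitely many $G$-orbits of midcubes, and an element carrying one midcube of $W$ to another stabilizes $W$. So $G_W$ acts cocompactly on $Y$. Each vertex $y$ of $Y$ lies on a unique edge $yy'$ dual to $W$, and hence its stabilizer in $G_W$ is $G_y\cap G_{y'}$. This is relatively quasiconvex by Lemma~\ref{lem:inter}, and Theorem~\ref{thm:criterion} applies.
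\end{proof}

\begin{exmp}\label{ex:nonfg}
Part~(1) fails without finite generation, even for trees. Let $P$ be free on $x_1,x_2,\dots$, and let $G=P*\langle t\rangle$. The Bass-Serre tree $K$ of $G$, viewed as an HNN extension of $P$ over the trivial group, is a $(G;\{P\})$-graph. We also have $G=A*\langle t\rangle$, where $A=\langle t^nx_nt^{-n}:n\ge1\rangle$. Any $A$-invariant subtree of $K$ contains all the vertices $t^nP$. These lie in distinct $A$-orbits, as the exponent sum of $t$ vanishes on $A$ and on $P$. So the free factor $A$ is not relatively quasiconvex.
\end{exmp}

\section{Subgroups of Graphs of Groups}\label{sec:splittings}

\begin{thm}[Criterion for Actions on Trees]\label{thm:tree}
Let $G$ be hyperbolic relative to $\PP$ and act on a tree $T$. Let $H\le G$ act cocompactly on a subtree $T'$. If $H_v$ is relatively quasiconvex in $G$ for each vertex $v$ of $T'$, then so is $H$.
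\end{thm}

\begin{proof}
A subtree is isometrically embedded, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{cor}\label{cor:iff}
Let $G$ be finitely generated and hyperbolic relative to $\PP$, and act on a tree with relatively quasiconvex edge stabilizers. A finitely generated $H\le G$ is relatively quasiconvex if and only if $H_v$ is relatively quasiconvex for every vertex $v$.
\end{cor}

\begin{proof}
A finitely generated group acts cocompactly on some subtree, so the condition is sufficient. It is necessary by Theorem~\ref{thm:cube}(1) and Lemma~\ref{lem:inter}.
\end{proof}

We turn to the conjecture of Bigdely and Wise. Its hypothesis is quasiconvexity in the vertex groups rather than in $G$, and it allows $G$ to be infinitely generated. By Example~\ref{ex:nonfg}, some care is then required.

\begin{defn}[Tame Generation {\cite{BW}}]\label{defn:tame}
Let $G$ be hyperbolic relative to $\PP$, and split as a graph of relatively hyperbolic groups with Bass-Serre tree $T$. A subgroup $H$ is \emph{tamely generated} if it acts cocompactly on a subtree $T'$ of $T$, and $H_v$ is relatively quasiconvex in $G_v$ for each vertex $v$ of $T'$. (The quotient $H\backslash T'$ is the finite $\pi_1$-isomorphic subgraph of groups in the formulation of \cite{BW}.)

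The structures on the vertex groups must be related to $\PP$, since any group is hyperbolic relative to itself. We require only that their infinite peripheral subgroups be parabolic in $G$. This holds for the induced structures used in \cite{BW}.
\end{defn}

The following lemma is related to the decomposition of $G$ given in \cite[Thm~2.44]{Osin}.

\begin{lem}\label{lem:envelope}
Every finitely generated subgroup of $G$ lies in a finitely generated relatively quasiconvex subgroup.
\end{lem}

\begin{proof}
Let $Z$ be a finite connected subgraph of $K$ with $GZ=K$, and let $B$ be its edge set. As $K$ is connected, $U=\{g:gZ\cap Z\neq\emptyset\}$ generates $G$. Choose a finite subset of $U$ generating a subgroup $G'$ that contains the given subgroup and the finite set $\Omega=\{g:\rho(B,gB)\le1\}$. Then $L=G'Z$ is connected and $G'$-cocompact.

If $g\in G'$ and an edge of $g'B$ is a neighbor of an edge of $gB$, then $g^{-1}g'\in\Omega$, so $g'\in G'$. Thus $N_r(G'B)=G'B$ for all $r$. Applying \eqref{eq:log} to the vertices of a path in $L$ shows that every geodesic of $K$ with the same endpoints lies in $L$. So $L$ is convex.
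\end{proof}

\begin{thm}[Tamely Generated Subgroups]\label{thm:tame}
Let $G$ be hyperbolic relative to $\PP$, and split as a graph of groups with relatively quasiconvex edge groups. Let $H\le G$ be tamely generated. If $G$ or $H$ is finitely generated, then $H$ is relatively quasiconvex in $G$.
\end{thm}

\begin{proof}
Let $G'$ be a finitely generated relatively quasiconvex subgroup containing $H$. We can take $G'=G$ in the first case, and use Lemma~\ref{lem:envelope} in the second. By Lemmas~\ref{lem:inter} and~\ref{lem:trans}, $G'$ acts on $T$ with edge stabilizers that are relatively quasiconvex in $G'$. Let $v$ be a vertex of $T'$. By Theorem~\ref{thm:cube}(1), the group $A=G'\cap G_v$ is relatively quasiconvex in $G'$, and hence in $G$.

Let $K_v$ be a fine hyperbolic graph for the given structure on $G_v$. By tame generation, $H_v$ acts cocompactly on a connected quasi-isometrically embedded subgraph of $K_v$. The vertex stabilizers of this action are finite or parabolic in $G$. They are therefore relatively quasiconvex in $G$, and so in $A$ with its induced structure. Now apply Theorem~\ref{thm:criterion} to the relatively hyperbolic group $A$, its action on $K_v$, and its subgroup $H_v$. We find that $H_v$ is relatively quasiconvex in $A$, and hence in $G$. Theorem~\ref{thm:tree} completes the proof.
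\end{proof}

In \cite[Conj~4.18]{BW}, $H$ is tamely generated and each $H_v$ is finitely generated. Then $H$ is finitely generated by Lemma~\ref{lem:gen}, so Theorem~\ref{thm:tame} proves the conjecture.

Every relatively quasiconvex subgroup is generated by a finite set and finitely many parabolic subgroups. One might hope that this weaker property could replace finite generation of $H$ in Corollary~\ref{cor:iff}. It cannot.

\begin{exmp}\label{ex:ray}
Let $G$ be free on $a,t$, and put $a_n=t^nat^{-n}$. Let $q=a_0a_1a_0$ and $P=\langle t,q\rangle$. The Stallings graph of $P$ has vertices $0,\dots,4$, with $t$-edges $0\to0$, $1\to2$, $4\to3$ and $a$-edges $0\to1$, $2\to3$, $4\to0$. The off-diagonal part of its fiber product with itself double covers a graph on unordered pairs, whose edges form the two arcs
$$\{1,3\},\{0,2\},\{0,1\},\{0,4\},\{0,3\},\{2,4\}\qquad\text{and}\qquad\{1,4\},\{2,3\}.$$
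This is a forest, so $P$ is malnormal, and $G$ is hyperbolic relative to $P$ by \cite[Thm~7.11]{Bow}.

Let $H=\langle a_n:n\ge0\rangle$. Since $t^nqt^{-n}=a_na_{n+1}a_n$, the group $H$ is generated by $a$ and the parabolic subgroup $\langle t^nqt^{-n}:n\ge0\rangle$. Consider the cyclic splitting $G=\langle a_0,a_1,t\mid ta_0t^{-1}=a_1\rangle$, and let $v$ be the vertex of its tree with stabilizer $\langle a_0,a_1\rangle$. The $H$-translates of the ray $v,tv,t^2v,\dots$ form a subtree. For a vertex $w$ in this subtree $H_w=G_w$. For any other vertex, $H_w$ fixes an edge and is cyclic. Finitely generated subgroups of $G$ are undistorted, so the edge groups and all the $H_w$ are relatively quasiconvex by Corollary~\ref{cor:subexp}.

However, $H$ is not relatively quasiconvex. Let $p$ be the vertex $P$ of the coned-off Cayley graph. As $a\notin P$, there is an edge $e\in I(p,ap)$. Then $t^ne\in I(p,a_np)\subset I(Hp)$ for all $n\ge0$. These edges lie in distinct $H$-orbits, because edge stabilizers are trivial and the exponent sum of $t$ vanishes on $H$. So the conclusion follows from Lemma~\ref{lem:char}.
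\end{exmp}

\subsection{Local relative quasiconvexity}
A group is \emph{small} if it contains no free subgroup of rank two. In a finitely generated relatively hyperbolic group, a finitely generated small subgroup is finite, parabolic or virtually cyclic, and is therefore relatively quasiconvex (see \cite{Tuk,Osin} and \cite[Rem~3.5]{BW}). This applies to Noetherian subgroups. We also use that if a finitely generated group splits as a finite graph of groups with finitely generated edge groups, then the vertex groups are finitely generated \cite[Lem~2.5]{BW}.

\begin{thm}\label{thm:lqc}
Let $G$ be finitely generated and hyperbolic relative to $\PP$, and split as a finite graph of groups with relatively quasiconvex edge groups. Give the vertex groups their induced structures, and suppose that they are locally relatively quasiconvex. Let $H\le G$ be finitely generated. If $H\cap G_e$ is finitely generated for every edge $e$ of the Bass-Serre tree, then $H$ is relatively quasiconvex.

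In particular, for any splitting of $G$ as a finite graph of groups with Noetherian edge groups, $G$ is locally relatively quasiconvex if and only if the vertex groups are.
\end{thm}

\begin{proof}
The vertex groups are relatively quasiconvex by Theorem~\ref{thm:cube}(1), so their induced structures are defined. The group $H$ acts cocompactly on a subtree with finitely generated edge stabilizers, and hence with finitely generated vertex stabilizers. Each of these is relatively quasiconvex in its vertex group, and so in $G$. Apply Theorem~\ref{thm:tree}.

Noetherian edge groups are relatively quasiconvex and meet $H$ in finitely generated subgroups. This gives one direction of the last statement, and Lemma~\ref{lem:trans} gives the other.
\end{proof}

\begin{defn}[Noetherian Hierarchy]
A subgroup $A\le G$ has a \emph{Noetherian hierarchy of length $0$} if it is small or parabolic. It has one of \emph{length $n$} if it splits as a finite graph of groups whose edge groups are Noetherian and whose vertex groups have Noetherian hierarchies of length less than $n$.
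\end{defn}

\begin{cor}\label{cor:hier}
Let $G$ be finitely generated and hyperbolic relative to $\PP$. If $G$ has a Noetherian hierarchy, then $G$ is locally relatively quasiconvex.
\end{cor}

\begin{proof}
We show by induction on $n$ that if $A\le G$ is finitely generated and relatively quasiconvex, and has a Noetherian hierarchy of length $n$, then $A$ is locally relatively quasiconvex. For $n=0$, each finitely generated subgroup of $A$ is small or parabolic. For $n>0$, the vertex groups of the first splitting of $A$ are finitely generated. They are relatively quasiconvex in $A$ by Theorem~\ref{thm:cube}(1), and hence in $G$. By induction they are locally relatively quasiconvex, and Theorem~\ref{thm:lqc} applies to $A$.
\end{proof}

When the members of $\PP$ are Noetherian, so is every finitely generated small subgroup of $G$. Corollary~\ref{cor:hier} therefore contains \cite[Thm~D]{BW}, while placing no restriction on $\PP$.

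\end{document}
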